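\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\sref#1{\S\ref{#1}}
\def\lref#1{Lemma~\ref{#1}}
\def\tref#1{Theorem~\ref{#1}}
\def\cjref#1{Conjecture~\ref{#1}}

\begin{document}

\title{Transversals in Latin hypercubes that are far from abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Latin hypercube} of dimension $d$ and order $n$ is a $d$-dimensional array on $n$ symbols in which every line is a permutation of the symbols. A \emph{transversal} is a choice of $n$ entries that uses each hyperplane and each symbol once. Wanless conjectured that a transversal exists whenever $n$ or $d$ is odd.

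For each fixed $d\ge15$ and all large $n$, we prove this conjecture for every hypercube except those that resemble an abelian group in every pair of coordinates. Resemblance is measured by a symmetric stochastic matrix of trace $n$, which for an abelian group has the eigenvalue $1$ with multiplicity $n$. Suppose that, for a single pair of coordinates, at most $n^{1-7/d}$ eigenvalues exceed $1-n^{-1/d}$. If $n$ or $d$ is odd, we show that all but a proportion $n^{-5/d}$ of the entries lie in transversals. If $n$ and $d$ are even, the same holds unless the classical parity obstruction is present outside a few hyperplanes.

The proof extracts an abelian group from the hypercube. It shows that one equation in this group is enough to produce a transversal, and then solves that equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $I_n$ be a set of size $n$. A \emph{Latin hypercube} of dimension $d$ and order $n$ is a map $H:I_n^d\to I_n$ that becomes a bijection whenever all but one of its arguments are fixed. We write $M(d,n)$ for the set of these hypercubes.

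It is convenient to regard the symbol as one more coordinate. Put $k=d+1$, and let $V$ be the union of disjoint copies $X_1,\dots,X_k$ of $I_n$. We call the $X_i$ \emph{parts} and their elements \emph{vertices}, so a vertex is a hyperplane or a symbol. An \emph{entry} $(x_1,\dots,x_d;H(x_1,\dots,x_d))$ is then a set of $k$ vertices, and any $k-1$ vertices from different parts lie in exactly one entry. A \emph{matching} $M$ is a set of disjoint entries, and it \emph{tiles} their union $V(M)$. A \emph{transversal} is a matching that tiles $V$. Two sets \emph{avoid} each other if they are disjoint.

The standard obstruction to transversals is the $\Delta$ lemma (see \cite{CW26,Wan11}), which can be phrased as follows. Let $G$ be a finite abelian group, and let $G_+$ be the sum of its elements. This sum is nonzero exactly when $G$ has a unique involution, in which case it is that involution. For $f:V\to G$ and $U\subseteq V$, write $f(U)=\sum_{v\in U}f(v)$. If $f(e)=0$ for every entry $e$, then a transversal can exist only if $f(V)=0$. If also $f$ takes all values equally often on each part, then
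\begin{equation}\label{e:delta}
f(V)=k\,\frac{n}{|G|}\,G_+ .
\end{equation}
In particular, the hypercube $x_1+\dots+x_d$ over $\Z_n$ has no transversal when $n$ and $d$ are even. Wanless \cite{Wan11} proposed that there are no examples with other parities.

\begin{conj}\label{cj:W}
Every $H\in M(d,n)$ with $n$ or $d$ odd has a transversal.
\end{conj}

The case $d=2$ is Ryser's conjecture, towards which Montgomery \cite{Mon23} proved that every large Latin square has $n-1$ disjoint entries. \cjref{cj:W} is known for $n\le5$ \cite{PPV24,Tar16,Tar18}. It is also known for several families built from groups and Latin squares; see Eberhard \cite{Ebe17}, Taranenko \cite{Tar18,Tar21}, and Child and Wanless \cite{CW26}. The last of these papers constructs hypercubes of even order and dimension in which many entries lie in no transversal, and it explains why those constructions do not reach \cjref{cj:W}.

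Two general sufficient conditions are close to our work. Eberhard, Manners and Mrazovi\'c \cite{EMM23} counted the transversals of Latin squares for which every nontrivial eigenvalue of a certain Markov operator is small. Hou and Zhang \cite{HZ26} gave a criterion showing that almost every hypercube of fixed dimension decomposes into transversals. It requires that any two vertices of a part can be exchanged by many configurations of bounded size. Both conditions exclude every nontrivial abelian quotient, so the parities of $n$ and $d$ play no role in them. We allow quotients, exact or approximate, of order almost as large as $n$.

For $i\ne j$, define the \emph{exchange matrix} $P_{ij}$ to be the transition matrix of the following random walk on $X_i\times X_j$. From $p$, choose a uniformly random entry $(p,q)$, where $q$ lists the other $k-2$ vertices. Then move to a uniformly random $p'$ for which $(p',q)$ is an entry. If $N(p)$ is the set of possible $q$, then
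\[
P_{ij}(p,p')=|N(p)\cap N(p')|\,/\,n^{k-2}.
\]
So $P_{ij}$ is symmetric, stochastic and positive semidefinite, and its trace is $n$. Let $\rho(H)$ be the minimum, over all $i\ne j$, of the number of eigenvalues of $P_{ij}$ that exceed $1-n^{-1/d}$. The trace shows that $\rho(H)\le(1+o(1))n$ for fixed $d$. For the hypercube $x_1+\dots+x_d$ over an abelian group, each $P_{ij}$ is a projection of rank $n$, so $\rho(H)=n$.

\begin{thm}\label{t:main}
Let $d\ge15$ and let $n$ be sufficiently large in terms of $d$. Suppose that $H\in M(d,n)$ satisfies $\rho(H)\le n^{1-7/d}$. Then there is a set $Z$ of at most $n^{1-5/d}$ vertices for which at least one of the following holds.
\begin{enumerate}[\rm(i)]
\item Every entry that avoids $Z$ lies in a transversal.
\item Both $n$ and $d$ are even. Moreover, if $2^a$ is the largest power of $2$ dividing $n$, then there is a map $\varphi:V\to\Z_{2^a}$ that takes all values equally often on each part and satisfies $\varphi(e)=0$ for every entry $e$ that avoids $Z$.
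\end{enumerate}
\end{thm}

In case (ii) we have $\varphi(V)\ne0$ by \eqref{e:delta}. Thus, under our hypothesis, the parity obstruction is essentially the only one. Since a proportion at most $|Z|/n$ of the entries meet $Z$, we obtain:

\begin{cor}\label{c:conj}
Let $d\ge15$, let $n$ be sufficiently large, and suppose that $n$ or $d$ is odd. If $H\in M(d,n)$ and $\rho(H)\le n^{1-7/d}$, then $H$ has a transversal. Indeed, all but a proportion $n^{-5/d}$ of its entries lie in transversals.
\end{cor}

The hypothesis can be checked on a small share of the three-dimensional faces. For a Latin cube $C$, choose $x,y,z,x',z'$ independently and uniformly, and define $y'$ by $C(x',y',z)=C(x,y,z)$. Let $\kappa(C)$ be the probability that $C(x',y',z')=C(x,y,z')$. Then $1/n\le\kappa(C)\le1$, and $\kappa(C)=1$ for the cube of an abelian group.

\begin{cor}\label{c:cubes}
Let $d\ge15$, let $n$ be sufficiently large, and suppose that $n$ or $d$ is odd. Let $H\in M(d,n)$, and consider the cubes obtained by fixing $x_4,\dots,x_d$. If a proportion at least $2n^{-1/d}$ of them have $\kappa\le\frac14n^{-7/d}$, then $H$ has a transversal.
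\end{cor}

\begin{proof}
For a cube $C$, the definitions give $\tr P_{12}(C)^2=n\kappa(C)$. Also, $P_{12}(H)$ is the average of $P_{12}(C)$ over all the cubes. Let $\alpha$ be the proportion of cubes that satisfy the bound, and let $\bar P$ be the average over those cubes. By convexity, $\tr\bar P^2\le\frac14n^{1-7/d}$, so at most $n^{1-7/d}$ eigenvalues of $\bar P$ exceed $\frac12$. In the semidefinite order, $P_{12}(H)\preceq\alpha\bar P+(1-\alpha)I$. Hence at most $n^{1-7/d}$ eigenvalues of $P_{12}(H)$ exceed $1-\alpha/2$, and Corollary~\ref{c:conj} applies.
\end{proof}

For example, one cube $C$ with $\kappa(C)\le\frac14n^{-7/d}$ ensures that $H'(C(x_1,x_2,x_3),x_4,\dots,x_d)$ satisfies \cjref{cj:W} for every $H'\in M(d-2,n)$.

We do not prove \cjref{cj:W} in full. For $d\ge15$ and large $n$, what remains are the hypercubes in which every exchange matrix has between $n^{1-7/d}$ and $(1+o(1))n$ eigenvalues close to $1$.

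Our proof uses the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS09}. The idea that absorption should work up to an equation in an abelian group appears in the work of Keevash and Mycroft \cite{KM15} and of M\"uyesser and Pokrovskiy \cite{MP22}. The idea of recovering algebraic structure from small switching configurations, when no group is given, is taken from Montgomery \cite{Mon23}. Our switches are analogues of his switchers and of the transporters in \cite{HZ26}. The way we use Kneser's theorem follows the familiar proof of the Erd\H os--Ginzburg--Ziv theorem.

The paper is organised as follows. In \sref{s:near} we tile any suitably balanced set of almost all the vertices, apart from $k-3$ of its elements. In \sref{s:switch} we introduce switches. We use them in \sref{s:group} to find a group, and to build a set that absorbs the leftover vertices whenever their sum in the group is correct. In \sref{s:sum} we arrange for the sum to be correct and deduce \tref{t:main}.

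\section{Tiling all but a few vertices}\label{s:near}

From now on $d\ge15$ is fixed, $n$ is large, and $H$ satisfies the hypothesis of \tref{t:main}. Implied constants depend only on $d$, and logarithms are natural unless a base is shown. Put
\[
\theta=n^{1/d},\quad \ell=\lceil2\theta\log n\rceil,\quad w=\lfloor\theta^7/10\rfloor,\quad t=n\theta^{-6}\log^3n,\quad s=t\log n,\quad c=4k .
\]
A set of vertices is \emph{small} if its size is $O(s)$. A \emph{pair} consists of one vertex from each of $X_1$ and $X_2$. A \emph{tail} consists of one vertex from each of $X_4,\dots,X_k$.

Two consequences of the Latin property will be used constantly. First, the entries through $k-2$ vertices from different parts match the remaining two parts bijectively. Second, in a uniformly random entry through at most $k-2$ given vertices, each other vertex is uniform in its part. So most such entries avoid any small set, except at the given vertices.

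We begin with a moment calculation. Consider finitely many \emph{slots}, each belonging to a part. Fill each slot independently with a uniformly random vertex of its part. A \emph{frame} is a set containing $h$ slots from each part. A \emph{grouping} of a frame is a partition of it into $h$ groups, each with one slot from every part. Let $\Phi(T)$ be the number of groupings of the frame $T$ in which every group is filled with an entry. Its mean is $\mu=(h!)^{k-1}n^{-h}$.

\begin{lemma}\label{l:moment}
Suppose that $\xi=nh(3/h)^{k-2}$ is at most $\frac12$. For distinct frames $T$ and $T'$,
\[
\E\,\Phi(T)\Phi(T')\le(1+2\xi)\mu^2\qquad\text{and}\qquad\E\,\Phi(T)^2\le(1+2\xi)n\mu^2 .
\]
\end{lemma}

\begin{proof}
Let $T,T'$ be frames, possibly equal, with groupings $\pi,\pi'$. Form a bipartite multigraph whose nodes are the groups of $\pi$ and of $\pi'$, with one edge for each slot in $T\cap T'$. Call a component \emph{closed} if all slots in its groups belong to $T\cap T'$, and let $\gamma$ be the number of closed components.

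In each component choose a rooted spanning tree, and assign to each non-root node the slot that joins it to its parent. If the component is not closed, choose the root to have a slot outside $T\cap T'$, and assign that slot to the root. Reveal the unassigned slots first, and then the assigned slots from the leaves upwards. When a node's assigned slot is revealed, its other slots are known, so it becomes an entry with probability exactly $1/n$. Hence all $2h$ groups are entries with probability at most $n^{\gamma-2h}$.

Now extend the identity on $T\cap T'$ to a bijection $T\to T'$ that preserves parts, and add the corresponding edges to the multigraph. Let $\gamma^*$ be the new number of components. Closed components are unaffected, so $\gamma\le\gamma^*$, and $\gamma\le\gamma^*-1$ if $T\ne T'$. It therefore suffices to show that $\E\,n^{\gamma^*}\le(1+2\xi)n$ when $\pi$ and $\pi'$ are chosen independently and uniformly.

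Number the groups of each grouping at random. The enlarged multigraph is then a union of $k$ independent uniform perfect matchings between two sets of size $h$. The quantity $n^{\gamma^*}$ counts the colourings of its nodes with $n$ colours that are constant on components. Fix the colour class sizes, which must agree on the two sides, and let $B$ be the corresponding multinomial coefficient. There are $B^2$ colourings with these sizes, and each is respected by all $k$ matchings with probability $B^{-k}$. If exactly $m$ colours occur, then $B\ge h!/(h-m+1)!\ge(h/3)^{m-1}$, and there are at most $n^mh^{m-1}$ choices for the sizes. Thus $\E\,n^{\gamma^*}\le n\sum_{m\ge1}\xi^{m-1}\le(1+2\xi)n$.
\end{proof}

The next result holds for every Latin hypercube.

\begin{lemma}\label{l:near}
Suppose that $U\subseteq V$ has a small complement, and has $m$ vertices in each of $X_1,X_2,X_3$ and $m+1$ vertices in each other part. Then $U\setminus z$ can be tiled for some tail $z\subseteq U$.
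\end{lemma}

\begin{proof}
Let $\beta=\lfloor\theta^{11/2}\rfloor$ and $\eta=n\beta^{3-k}$. Write $m=h_1+\dots+h_J$ with $\beta\le h_j\le2\beta$. Partition $U$ uniformly at random into blocks $B_1,\dots,B_J$, where $B_j$ has $h_j$ vertices in every part, except that $B_1$ also contains the surplus tail. Let $\OO_j$ be the set of tails in $B_j$, and let $L_j=|\OO_j|\ge\beta^{k-3}$. Let $\mu_j$ be the value of $\mu$ for $h=h_j$.

Regard the positions in two consecutive blocks as slots. If these slots are filled independently, then with probability $1-O(\beta s/n+\beta^2/n)=1-o(1)$ their vertices are distinct and lie in $U$. Conditioned on this event, they have the distribution of our two blocks. So an upper bound on the mean of a nonnegative variable in the independent model transfers to the blocks, at the cost of a factor $2$.

In the independent model, \lref{l:moment} shows that the sum of $\Phi$ over $L\ge\beta^{k-3}$ distinct frames with $h=h_j$ has variance $O(\eta)(L\mu_j)^2$. For $j\ge2$, $y\in\OO_{j-1}$ and $z\in\OO_j$, put
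\[
x_j(y,z)=\frac{\Phi\big((B_j\setminus z)\cup y\big)}{\mu_jL_{j-1}L_j},
\]
and let
\[
\varepsilon_j=\sum_y\Big|\sum_zx_j(y,z)-\frac1{L_{j-1}}\Big|+\sum_z\Big|\sum_yx_j(y,z)-\frac1{L_j}\Big| .
\]
The variance bound applies to every row sum and every column sum, so $\E\,\varepsilon_j=O(\sqrt\eta)$. Hence
\[
\E\sum_{j\ge2}\varepsilon_j=O\big(n\beta^{-1}\sqrt\eta\big)=O\big(n^{3/2}\beta^{-d/2}\big)=O(n^{-5/4}),
\]
and with probability $1-o(1)$ we have $\sum_j\varepsilon_j<1/(20n)$.

Let $\FF_j$ be the set of $z\in\OO_j$ for which $(B_1\cup\dots\cup B_j)\setminus z$ can be tiled. With probability $1-o(1)$ we have $\sum_z\Phi(B_1\setminus z)\ge L_1\mu_1/2$. By \lref{l:moment} and Markov's inequality, with probability at least $\frac12$ we have $\sum_z\Phi(B_1\setminus z)^2\le5nL_1\mu_1^2$. Fix a partition that satisfies all three bounds. The Cauchy--Schwarz inequality gives $|\FF_1|/L_1\ge1/(20n)$.

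If $y\in\FF_{j-1}$ and $x_j(y,z)>0$, then $z\in\FF_j$. So the total of $x_j$ on the rows in $\FF_{j-1}$ is at most its total on the columns in $\FF_j$. This gives $|\FF_j|/L_j\ge|\FF_{j-1}|/L_{j-1}-\varepsilon_j$. It follows that $\FF_J$ is nonempty.
\end{proof}

\section{Switches}\label{s:switch}

We identify sets of vertices with their indicator vectors in $\Z^V$. A \emph{switch} is an ordered pair $(M^+,M^-)$ of matchings. Its \emph{size} is $|M^+|+|M^-|$, its \emph{boundary} is $V(M^+)-V(M^-)$, and its \emph{interior} is $V(M^+)\cap V(M^-)$. A switch with boundary $x-y$, where $x$ and $y$ are disjoint, \emph{joins} $x$ and $y$. Reversing a switch negates its boundary. Suppose that two switches meet only in vertices where their boundaries have opposite nonzero coefficients. Then their union is a switch, and its boundary is the sum of the two boundaries.

A \emph{tree} consists of disjoint \emph{nodes} and of switches that join them in the pattern of a graph-theoretic tree. The nodes are either all pairs or all single vertices of $X_3$. The interiors of the switches must avoid each other and the nodes. If $\TT$ is a tree and $x$ is any node, then
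\begin{equation}\label{e:tree}
V(\TT)\setminus x\text{ can be tiled}.
\end{equation}
To see this, root the tree at $x$, and from each switch take the matching that covers the node further from the root.

A \emph{star} is a tree with nodes in $X_3$, in which a centre is joined to $w$ leaves by switches of size $2\ell$. Since our definitions are symmetric in the parts, we may assume that $P=P_{34}$ attains the minimum in $\rho(H)$. Then
\begin{equation}\label{e:trace}
\tr P^\ell\le n\theta^{-7}+n^2\exp(-\ell/\theta)\le2n\theta^{-7}.
\end{equation}
The next lemma is the only place where the hypothesis on $\rho(H)$ is used directly.

\begin{lemma}\label{l:star}
Every small set $Z$ is avoided by some star.
\end{lemma}

\begin{proof}
Choose $y\in X_3$ uniformly. A \emph{trial} from $y$ proceeds as follows. Choose $x\in X_4$ uniformly and put $p_0=(y,x)$. Run $\ell$ steps of the walk that defines $P$, producing $p_0,q_1,p_1,\dots,q_\ell,p_\ell$, except that in the last step take the unique $p_\ell$ of the form $(y',x)$. Suppose that no vertex other than $x$ is repeated. Then the entries $(p_{i-1},q_i)$ and the entries $(p_i,q_i)$ form a switch of size $2\ell$ with boundary $y-y'$.

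Given $y$, the distribution of $y'$ is
\[
Q(y,y')=\sum_{x\in X_4}P^\ell\big((y,x),(y',x)\big).
\]
The matrix $Q$ is symmetric, stochastic and positive semidefinite, and $\tr Q^2\le\tr Q=\tr P^\ell$. By \eqref{e:trace}, the probability that $y'=y$ is at most $2\theta^{-7}$. The same bound holds for the probability that two independent trials from $y$ produce the same $y'$.

Every vertex of a trial other than $y'$ is uniform in its part, given the vertices chosen in earlier steps. Also, the trial is uniformly distributed over all possible sequences, so its law is unchanged by reversal. Hence any other specified coincidence of two vertices, within a trial or between two trials, has probability at most $1/n$. Moreover, every vertex of a trial is uniformly distributed.

Run $2w$ independent trials from $y$. Call a trial bad if it meets $Z$, repeats a vertex other than $x$, or shares a vertex other than $y$ with another trial. A given trial is bad with probability at most
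\[
O(\ell s/n)+2w\big(2\theta^{-7}+O(\ell^2/n)\big)\le\tfrac25+o(1).
\]
So in some outcome at least $w$ trials are not bad, and $w$ of them form the required star.
\end{proof}

\begin{lemma}\label{l:pigeon}
Let $Z$ be small, and let $\PP$ be a set of more than $2n/w$ disjoint pairs. Then two members of $\PP$ are joined by a switch of size at most $5\ell$ whose interior avoids $Z$.
\end{lemma}

\begin{proof}
We may assume that $|\PP|\le2n/w+1$ and that $Z$ contains every member of $\PP$. Take a star $\Sigma$ that avoids $Z$. For each $p\in\PP$ and each leaf $b$, at least $n^{k-4}/2$ tails $z$ avoid $Z\cup V(\Sigma)$ and make $(p,b,z)$ an entry. There are only $n^{k-3}$ tails, so there are two different such entries $(p,b,z)$ and $(p',b',z)$. The Latin property forces $p\ne p'$. These entries form a switch with boundary $p+b-p'-b'$. If $b\ne b'$, add the two switches of $\Sigma$ that lead from $b'$ to $b$. The total size is at most $4\ell+2$.
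\end{proof}

A \emph{shift} is a sum of differences $u-u'$, where $u$ and $u'$ are distinct vertices of one part, and each part contributes at most one difference. We count $0$ as a shift.

\begin{lemma}\label{l:fresh}
Let $\delta$ be a shift, let $p$ be a pair that avoids $\supp\delta$, and let $Z$ be small. There are a pair $\tilde p$ and a switch of size at most $c$ with boundary $p+\delta-\tilde p$, such that $\tilde p$ and the interior avoid $Z\cup p\cup\supp\delta$.
\end{lemma}

\begin{proof}
All new vertices below are chosen to avoid $Z\cup p\cup\supp\delta$ and the vertices chosen earlier. If $\delta=0$, take two entries $(p,q)$ and $(\tilde p,q)$.

Next let $\delta=u-u'$ with $u,u'\in X_i$. If $i\ge3$, take an entry $(p,q)$ with $u\in q$. Replace $u$ by $u'$ in $q$ to obtain $q'$, and take an entry $(\tilde p,q')$. If $i\le2$, choose a random set $y$ of vertices, one from each part other than $X_i$ and $X_3$. Complete it to entries $(u,v,y)$ and $(u',v',y)$. Each of $v$ and $v'$ is uniform in $X_3$, so we can arrange that all these vertices are new. The two entries form a switch with boundary $u+v-u'-v'$. Add a switch with boundary $p+(v'-v)-\tilde p$, given by the previous case.

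For a general shift, deal with its differences one at a time. Each needs at most four entries.
\end{proof}

We call the pair and the switch in \lref{l:fresh} \emph{fresh} when $Z$ contains all other vertices under discussion.

For a small set $S$ and an integer $r\ge c$, let $\Gamma(S,r)$ be the following graph on the pairs that avoid $S$. Two pairs are adjacent if they are joined by a switch of size at most $r$ that avoids $S$. Write $p\sim_{S,r}p'$ if $p$ and $p'$ lie in the same component, and let $\nu(S,r)$ be the number of components. By \lref{l:fresh} with $\delta=0$, each component contains a pair that avoids any given small set. We can therefore choose disjoint pairs from different components, and \lref{l:pigeon} gives
\begin{equation}\label{e:nu}
\nu(S,r)\le2n/w\qquad\text{for }r\ge5\ell .
\end{equation}

Suppose that $p$, $\tilde p$ and $\supp\delta$ are disjoint. We call $\tilde p$ a \emph{$\delta$-image} of $p$, relative to $(S,r)$, if $p+\delta-\tilde p$ is the boundary of a switch of size at most $r$ that avoids $S$.

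\begin{lemma}\label{l:translate}
Let $S$ be small, let $c\le r\le7\ell$, and let $\delta$ be a shift whose support $D$ avoids $S$. Suppose that $p\sim_{S\cup D,r}p'$. Let $\tilde p$ and $\tilde p'$ be $\delta$-images of $p$ and $p'$ relative to $(S,r)$. Then $\tilde p\sim_{S,r+2c}\tilde p'$, by a path whose inner pairs can be chosen to avoid any given small set.
\end{lemma}

\begin{proof}
Any $\delta$-image of a pair is adjacent in $\Gamma(S,r+c)$ to a fresh $\delta$-image of that pair: take one switch together with the reverse of the other. So two $\delta$-images of the same pair are connected through a fresh third image.

Now let $\sigma$ be a switch with boundary $x-x'$ that gives an edge of $\Gamma(S\cup D,r)$. Take fresh switches with boundaries $x+\delta-\tilde x$ and $x'+\delta-\tilde x'$. The reverse of the first, together with $\sigma$ and the second, is a switch of size at most $r+2c$ with boundary $\tilde x-\tilde x'$. Apply these two observations along a path from $p$ to $p'$.
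\end{proof}

\section{Finding a group}\label{s:group}

We first remove a small set after which the components of $\Gamma$ no longer change.

\begin{lemma}\label{l:stable}
There are a small set $S$ and an integer $r$ with $5\ell\le r\le6\ell$ that have the following property. If $|W|\le t$, and $p,p'$ are pairs that avoid $S\cup W$, then $p\sim_{S,r+2c}p'$ implies $p\sim_{S\cup W,r}p'$.
\end{lemma}

\begin{proof}
Let $S$ be small, let $5\ell+2c\le r\le6\ell$, and suppose that the property fails. We will find $S_2\supseteq S$ with $|S_2|\le|S|+2t$ and
\begin{equation}\label{e:double}
\nu(S_2,r-2c)\ge2\,\nu(S,r+5c).
\end{equation}
This suffices. Start with $S=\emptyset$ and $r=6\ell$, and replace $(S,r)$ by $(S_2,r-7c)$ whenever the property fails. Each replacement doubles $\nu(S,r+5c)$, so by \eqref{e:nu} there are at most $\log_2n$ of them. Throughout, $S$ stays small and $r\ge5\ell+2c$.

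Let $W,p,p'$ witness the failure, and put $S_1=S\cup W$. Take fresh $0$-images of $p$ and $p'$. They lie in different components of $\Gamma(S_1,r)$. However, by \lref{l:translate} they are connected in $\Gamma(S,r+4c)$ by a path whose pairs avoid $S_1$. Hence there are pairs $x,x'$ that avoid $S_1$ and satisfy
\begin{equation}\label{e:apart}
x\not\sim_{S_1,r}x',
\end{equation}
although $x-x'$ is the boundary of a switch $\sigma$ of size at most $r+4c$ that avoids $S$.

From each component of $\Gamma(S,r+5c)$ choose a pair $y$. Do this so that the chosen pairs avoid each other, $S_1$ and $\sigma$. Let $S_2$ consist of $S_1$, $x$, $x'$ and the chosen pairs. By \eqref{e:nu}, $|S_2|\le|S|+2t$. For each chosen $y$, take fresh switches $\sigma_1$ and $\sigma_2$ with boundaries
\[
y-y_1\qquad\text{and}\qquad y+x'-x-y_2 .
\]
The switches $\sigma_1$ and $\sigma_2\cup\sigma$ show that $y_1$ and $y_2$ both lie in the component of $y$ in $\Gamma(S,r+5c)$. To prove \eqref{e:double}, it remains to show that $y_1\not\sim_{S_2,r-2c}y_2$.

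Suppose otherwise, and let $\delta=x-y$, whose support lies in $S_2$. We take images relative to $(S_1,r-2c)$. The reverse of $\sigma_2$ shows that $x'$ is a $\delta$-image of $y_2$. The reverse of $\sigma_1$, together with a fresh switch with boundary $x-\tilde x$, shows that $\tilde x$ is a $\delta$-image of $y_1$. So \lref{l:translate} gives $\tilde x\sim_{S_1,r}x'$. Since $x\sim_{S_1,r}\tilde x$, this contradicts \eqref{e:apart}.
\end{proof}

Fix $S$ and $r$ as in \lref{l:stable}. We now show that the components form a group.

\begin{lemma}\label{l:group}
There are an abelian group $G$ of order at most $2n/w$ and a map $f:V\setminus S\to G$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $f(e)=0$ for every entry $e$ that avoids $S$.
\item Every element of $G$ equals $f(p)$ for some pair $p$ that avoids $S$.
\item If $|W|\le t$, and the pairs $p,p'$ avoid $S\cup W$ and satisfy $f(p)=f(p')$, then $p\sim_{S\cup W,6\ell}p'$.
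\end{enumerate}
\end{lemma}

\begin{proof}
Write $[p]$ for the component of $p$ in $\Gamma(S,r+2c)$. All vertices in this proof avoid $S$, and images are relative to $(S,r)$. For a shift $\delta$, define $\tau_\delta[p]=[\tilde p]$, where the representative $p$ avoids $\supp\delta$ and $\tilde p$ is a $\delta$-image of $p$. This is well defined by \lref{l:stable}, applied with $W=\supp\delta$, and \lref{l:translate}. We note three facts.

First, if $\delta$, $\delta'$ and $\delta+\delta'$ are shifts, then $\tau_{\delta'}\tau_\delta=\tau_{\delta+\delta'}$. Indeed, choose $p$ to avoid both supports, and take fresh switches with boundaries $p+\delta-p_1$ and $p_1+\delta'-p_2$. Their union shows that $p_2$ is a $(\delta+\delta')$-image of $p$. Since $\tau_0$ is the identity, it follows that each $\tau_\delta$ is a permutation.

Second, if $e$ and $e'$ are entries, then $\tau_{e-e'}$ is the identity. Indeed, choose $p$ to avoid $e\cup e'$, and add the switch $(\{e\},\{e'\})$ to a fresh switch with boundary $p-\tilde p$.

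Third, if $p$ and $p'$ are disjoint pairs, then $\tau_{p'-p}[p]=[p']$. Indeed, take fresh switches with boundaries $p_1-p$ and $p'-p_2$. Their union shows that $p_2$ is a $(p'-p)$-image of $p_1$.

Let $G$ be the group generated by the permutations $\tau_{u-u'}$. Generators from different parts commute, by the first fact. Given $u,u'$ and any other part, there are entries $(u,v,y)$ and $(u',v',y)$ with $v,v'$ in that part. The first two facts then give $\tau_{u-u'}=\tau_{v'-v}$. So all the generators commute, and we write $G$ additively. By the third fact $G$ acts transitively on the components. Being abelian, it acts regularly, so $|G|\le2n/w$ by \eqref{e:nu}.

Fix an entry $e_0$. Define $f(v)=\tau_{v-v_0}$, where $v_0$ is the vertex of $e_0$ in the same part as $v$, and extend $f$ linearly. The first fact gives $\tau_\delta=f(\delta)$ for every shift $\delta$. Now (a) follows from the second fact and $f(e_0)=0$. The third fact shows that $f(p')-f(p)$ is the element of $G$ that takes $[p]$ to $[p']$. (If $p$ and $p'$ meet, compare both with a third pair.) This gives (b), and shows that $f(p)=f(p')$ implies $[p]=[p']$. Hence (c) follows from \lref{l:stable}.
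\end{proof}

We refer to the values of $f$ as \emph{labels}. The next lemma provides our absorber.

\begin{lemma}\label{l:absorb}
There is a small set $F$ that avoids $S$ and has the following properties. For some $m$, it has $m+1$ vertices in each of $X_1,X_2,X_3$ and $m$ vertices in each other part. If a tail $z$ avoids $S\cup F$ and $f(F)+f(z)=0$, then $F\cup z$ can be tiled.
\end{lemma}

\begin{proof}
Take a star $\Sigma$ that avoids $S$. Choose $\lceil2k(n/w)\log n\rceil$ disjoint pairs one at a time, each uniformly among the pairs that avoid $S$, $V(\Sigma)$ and the earlier choices. For a fixed tail $z$, exactly $wn$ pairs $p$ have the property that $(p,b,z)$ is an entry for some leaf $b$. At least half of them are available at each stage. So the probability that none is chosen is at most $n^{-k}$. Hence we can fix a set $\PP$ of chosen pairs such that
\begin{equation}\label{e:net}
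\text{for every tail $z$, there are $p\in\PP$ and a leaf $b$ for which $(p,b,z)$ is an entry.}
\end{equation}
Let $g_0$ be the label of some member of $\PP$, and let $\PP_0=\{p\in\PP:f(p)=g_0\}$.

We will grow a tree $\TT$ that avoids $S\cup V(\Sigma)$ and has every member of $\PP_0$ as a node. Initially $\TT$ is a single member of $\PP_0$. We maintain a set $W$ that contains $V(\TT)$, $V(\Sigma)$ and all members of $\PP_0$. Call a pair $p$ \emph{close} if, for every set $Y$ of at most $6k\ell$ vertices, $p$ is joined to a node of $\TT$ by a switch of size at most $5\ell$ whose interior avoids $S\cup W\cup Y$.

Suppose that $y\in\PP_0$ is not yet a node and that $|W|\le t$. If $y$ is close, attach it to $\TT$ and add the new vertices to $W$. Otherwise, apply \lref{l:group}(c) to fresh $0$-images of $y$ and of the initial node. We obtain pairs $p_0,\dots,p_j=y$, where $p_0$ is a node and $p_1,\dots,p_{j-1}$ avoid $S\cup W$. Consecutive pairs are joined by switches of size at most $6\ell$ whose interiors avoid $S\cup W$.

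Let $i$ be the largest index such that $i=0$ or $p_i$ is close, and let $\sigma$ be the switch that joins $p_i$ and $p_{i+1}$. Choose a set $Y$ which shows that $p_{i+1}$ is not close. If $i>0$, attach $p_i$ to $\TT$ by a switch of size at most $5\ell$ whose interior avoids $S$, $W$ and $\sigma$. Then attach $p_{i+1}$ using $\sigma$, and \emph{mark} it. Add $Y$ and all the new vertices to $W$.

By the choice of the sets $Y$, no two marked pairs are joined by a switch of size at most $5\ell$ whose interior avoids $S\cup W$. So \lref{l:pigeon} shows that at most $2n/w$ pairs are ever marked. Each round attaches a member of $\PP_0$ or marks a pair, and it adds $O(\ell)$ vertices to $W$. Therefore, at all times,
\[
|W|=O\big(\ell w+\ell(n/w)\log n\big)=O\big(\theta^8\log n+n\theta^{-6}\log^2n\big)=o(t),
\]
where we used $n\ge\theta^{15}$. So the process continues until all members of $\PP_0$ are nodes.

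Put $F=V(\TT)\cup V(\Sigma)$. By \eqref{e:tree} and \lref{l:group}(a), its parts have the stated sizes, and $f(F)=g_0+f(b)$ for every leaf $b$. Given a tail $z$ as in the statement, take $p$ and $b$ from \eqref{e:net}. The entry $(p,b,z)$ avoids $S$, so
\[
f(p)=-f(b)-f(z)=f(F)-f(b)=g_0 .
\]
Hence $p$ is a node of $\TT$. This entry, together with tilings of $V(\TT)\setminus p$ and $V(\Sigma)\setminus\{b\}$, tiles $F\cup z$.
\end{proof}

\section{Making the sum correct}\label{s:sum}

It remains to cover $S$ so that the labels of the uncovered vertices sum to zero. We need the following form of Kneser's theorem \cite{Kne55}.

\begin{thm}\label{t:kneser}
Let $A_1,\dots,A_m$ be nonempty subsets of a finite abelian group $G$. Let $A=A_1+\dots+A_m$ and $K=\{g:A+g=A\}$. Writing bars for images in $G/K$, we have $|\bar A|\ge1+\sum_i(|\bar A_i|-1)$.
\end{thm}

\begin{lemma}\label{l:sum}
There is a small set $Z\supseteq S\cup F$ for which either \tref{t:main}{\rm(ii)} holds, or some matching $M$ satisfies $S\subseteq V(M)\subseteq Z\setminus F$ and $f(V\setminus V(M))=0$.
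\end{lemma}

\begin{proof}
An \emph{option} for $v\in S$ is an entry $e\ni v$ whose other vertices avoid $S\cup F$. Its \emph{value} is $-f(e-v)$. A \emph{system} is a set of options that are pairwise disjoint outside $S$ and include at least one for each $v\in S$. A system can be chosen greedily. Given a system, let $A_v$ be the set of values of its options for $v$. For $v\notin S$, put $A_v=\{f(v)\}$. Let $A=\sum_{v\in V}A_v$, and choose the system to maximise $|A|$.

We may discard options, without changing $A$, until at most $|S|+|G|$ remain. To do so, process the vertices of $S$ in turn. For each one keep a first option, and keep a further option only if it enlarges the sumset of the values kept so far. Each of the successive partial sumsets is then unchanged, and fewer than $|G|$ further options are kept.

Let $K$ be the stabiliser of $A$, and write bars for images in $\bar G=G/K$. Now add options to the system for as long as possible, requiring each new option for $v$ to have a value outside the current set $A_v+K$. By maximality, $A$ does not change. \tref{t:kneser} gives
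\begin{equation}\label{e:count}
\sum_{v\in V}(|\bar A_v|-1)<|\bar G|,
\end{equation}
so fewer than $|G|$ options are added. Let $Z$ consist of $S$, $F$ and all the options in the final system. Then $Z$ is small. Moreover, for every $v\in V$ and every entry $e\ni v$,
\begin{equation}\label{e:closed}
\text{if $e-v$ avoids $Z$, then $-\bar f(e-v)\in\bar A_v$.}
\end{equation}
For $v\in S$ this holds because no option can be added. For $v\notin S$ it follows from \lref{l:group}(a).

We next show that the labels are nearly equidistributed. Let $\lambda_i(g)$ count the vertices of $X_i\setminus S$ with label $g$. Given $i$, choose $j\ne i$ so that $i$ and $j$ are both at most $2$ or both at least $3$. By \lref{l:group}(a) and (b), for each $g'\in G$ there is a set $q$ that avoids $S$, has one vertex in each part other than $X_i$ and $X_j$, and satisfies $f(q)=-g'$. The entries through $q$ match $X_i$ with $X_j$, and at most $|S|$ of them meet $S$. Hence $\sum_g|\lambda_i(g)-\lambda_j(g'-g)|\le2|S|$. Averaging over $g'$ shows that $\lambda_i$ is within $O(s)$ of a constant function in the $\ell^1$ norm. The same is therefore true of the function $\bar\lambda_i$ on $\bar G$ that counts the labels of $X_i\setminus Z$.

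Fix a part $X_i$, and let $\Pi=\prod_{j\ne i}|X_j\setminus Z|$. For $v\in X_i$ and $g\in\bar G$, let $N(v,g)$ count the entries $e\ni v$ such that $e-v$ avoids $Z$ and $-\bar f(e-v)=g$. We claim that
\begin{equation}\label{e:margins}
\sum_v\Big|\sum_gN(v,g)-\frac\Pi n\Big|+\sum_g\Big|\sum_vN(v,g)-\frac\Pi{|\bar G|}\Big|=O(ns^{k-2}).
\end{equation}
For the first sum, use inclusion--exclusion on the set of parts, other than $X_i$, in which an entry through $v$ meets $Z$. In a random entry through $v$, any $k-2$ of the other vertices are independent and uniform. So every term but the last agrees with the corresponding term in the expansion of $\Pi/n$, and the last terms differ by $O(s^{k-2})$.

For the second sum, note that each choice of vertices in the other $k-1$ parts lies in exactly one entry. So $\sum_vN(v,g)$ is the convolution of the functions $\bar\lambda_j$, $j\ne i$, evaluated at $-g$. Write each $\bar\lambda_j$ as a constant plus a function of mean zero and norm $O(s)$. The mixed terms in the convolution vanish, leaving an error of norm $O(s^{k-1})$. This proves \eqref{e:margins}.

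Let $Y\subseteq X_i$ and $A_Y=\bigcup_{v\in Y}\bar A_v$. By \eqref{e:closed}, $N(v,g)=0$ whenever $v\in Y$ and $g\notin A_Y$. Dividing \eqref{e:margins} by $\Pi/n$, we obtain
\[
|Y|\le\frac{n|A_Y|}{|\bar G|}+O\big(n(s/n)^{k-2}\big)=\frac{n|A_Y|}{|\bar G|}+o(1/n).
\]
The two main terms are multiples of $1/|\bar G|$, and $|\bar G|\le n$. So in fact
\begin{equation}\label{e:hall}
|Y|\le n|A_Y|/|\bar G|\qquad\text{for every }Y\subseteq X_i .
\end{equation}

Suppose that $|\bar G|$ does not divide $n$. Then every $g\in\bar G$ belongs to some $\bar A_v$ with $v\in X_i$ and $|\bar A_v|\ge2$. Otherwise, applying \eqref{e:hall} to $Y=\{v\in X_i:\bar A_v=\{g\}\}$ and to $X_i\setminus Y$ would give $|Y|=n/|\bar G|$. It follows that each part contributes at least $|\bar G|/2$ to the sum in \eqref{e:count}, which is impossible.

Thus $|\bar G|$ divides $n$. By \eqref{e:hall} and Hall's marriage theorem, we can choose $\psi(v)\in\bar A_v$ for all $v\in V$ so that $\psi$ takes all values equally often on each part. As in \eqref{e:delta}, $\psi(V)=k(n/|\bar G|)\bar G_+$.

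If $\psi(V)=0$, then $A$ meets $K$. Since $A+K=A$, we have $0\in A$. Choose one option for each $v\in S$ so that their values, together with the labels of $V\setminus S$, sum to zero. These options form a matching $M$ with $f(V\setminus V(M))=0$, as required.

If $\psi(V)\ne0$, then $k$ and $n/|\bar G|$ are odd, and $\bar G$ has a unique involution. So $d$ and $n$ are even, and the Sylow $2$-subgroup of $\bar G$ is cyclic of order $2^a$. Let $\varphi$ be $\psi$ followed by the projection onto this subgroup. Since $\psi=\bar f$ outside $S$, \lref{l:group}(a) shows that $\varphi$ satisfies \tref{t:main}(ii).
\end{proof}

\begin{proof}[Proof of \tref{t:main}]
Take $Z$ from \lref{l:sum}. It is small, so $|Z|\le n^{1-5/d}$. Suppose that (ii) fails, and let $M$ be the matching from that lemma. Given an entry $e$ that avoids $Z$, put
\[
U=V\setminus\big(V(M)\cup F\cup e\big).
\]
Then $U$ avoids $S$, and $f(U)=-f(F)$. By \lref{l:absorb}, $U$ has the part sizes required in \lref{l:near}. So there is a tail $z\subseteq U$ such that $U\setminus z$ can be tiled. Every entry in this tiling has label $0$, so $f(z)=f(U)=-f(F)$. Hence $F\cup z$ can be tiled, by \lref{l:absorb}. The two tilings, together with $M$ and $e$, form a transversal.
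\end{proof}

\section{Concluding remarks}

The proof of \tref{t:main} gives a little more than we stated. In case (i), the entry $e$ can be replaced by any matching of $O(s)$ entries that avoids $Z$. Case (ii) cannot be omitted. For even $d$, the direct product of a hypercube of odd order with the hypercube $x_1+\dots+x_d$ over $\Z_2$ has no transversal. Yet this product only doubles the multiplicities of the nonzero eigenvalues of each exchange matrix.

High dimension helps us in two places. It gives the small variance in \lref{l:moment}, and it makes the error in \eqref{e:margins} small enough to be rounded away. We have not optimised the constants $15$ and $7$. Our results say nothing for $d\le14$, and in particular nothing about Ryser's conjecture.

The main open case is that of hypercubes with $\rho(H)>n^{1-7/d}$, such as those that differ only slightly from the cyclic hypercube. There the stars in \lref{l:star} need not exist, so our bound on the size of the absorber fails. The examples in \cite{CW26} show that transversals in this range can be severely restricted. That paper also shows that a group extension of a hypercube has a transversal exactly when the original hypercube has a diagonal with a prescribed sum. A full proof of \cjref{cj:W} in any high dimension would therefore produce such diagonals in all hypercubes of lower dimension and odd order. This seems a natural problem to study next.

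\end{document}
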